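\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{goal}{Goal}

\newcommand{\eps}{\epsilon}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Ball}{\mathsf{Ball}}
\algtext*{EndIf}
\algtext*{EndFor}

\title{Planar and Minor-Free Graphs Embed into Treewidth $O(\log n/\epsilon)$:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le~\cite{Le26} recently proved that every $n$-vertex planar graph has a stochastic embedding, with expected distortion $1+\eps$, into graphs of treewidth $O(\log n/\eps)$ on the same vertex set. We give a short proof of this theorem, including polynomial-time sampling. The only fact about planar graphs that we use is that they have no $K_5$ minor, and we use no other theorem as a black box.

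The main idea is to run the separator argument of Alon, Seymour, and Thomas with balls of a fixed measure in place of vertices. This replaces both tools behind the original proof: a hitting-set theorem for balls and a planar separator made of rooted paths.

The same proof gives treewidth $O(h^5\log n/\eps)$ for $K_h$-minor-free graphs, a case that previously required the Robertson--Seymour structure theorem.
\end{abstract}

\paragraph{AI Disclosure.} The proofs and the text of this paper were produced by an AI model (Claude), starting from~\cite{Le26}. The ideas taken from earlier work are listed at the end of \Cref{subsec:ideas}.

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Many network design problems, such as Steiner tree and TSP, can be solved in time $2^{O(\tau)}n^{O(1)}$ on graphs of treewidth $\tau$~\cite{BCKN15}. One way to approximate them in a planar graph is therefore to replace the input by a random graph of small treewidth in which distances never shrink and grow by a factor of at most $1+\eps$ in expectation. This gives polynomial running time when the treewidth is logarithmic. Carroll and Goel~\cite{CG04} showed that logarithmic treewidth is needed even for constant distortion.

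Cohen-Addad, Le, Pilipczuk, and Pilipczuk~\cite{CLPP23} gave the first such embedding with treewidth polylogarithmic in $n$ and the aspect ratio. For planar graphs of polynomial aspect ratio, Chang, Cohen-Addad, Conroy, Le, Pilipczuk, and Pilipczuk~\cite{CCCLPP25} lowered the bound to roughly $\log^3 n/\eps$, and they conjectured that $O(\log n/\eps)$ is always possible. Le~\cite{Le26} proved their conjecture and extended it to minor-free graphs. He thereby obtained the first polynomial-time approximation schemes for $k$-MST in planar graphs and for Steiner tree in minor-free graphs.

Le's proof, the only one we know of, rests on substantial tools. The planar case uses the theorem of Bousquet et al.~\cite{BCEJLMP21} that the hitting number of a family of balls is linear in its packing number, in an algorithmic form that allows edge lengths. It also uses a separator theorem for rooted forests, derived by planar duality from~\cite{CHY18}. The minor-free case uses, in addition, the Robertson--Seymour structure theorem. This suggests the following goal.

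\begin{goal}
Construct the optimal embedding from first principles, by one argument that covers both planar and minor-free graphs.
\end{goal}

\subsection{Our Results}

We give such a construction.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Let $G$ be a $K_h$-minor-free graph with $n\geq 2$ vertices and non-negative edge lengths, and let $\eps\in(0,1)$. In polynomial time, one can sample a graph $H$ with $V(H)=V(G)$, together with a tree decomposition of $H$ of width $O(h^5\log n/\eps)$, such that for all $u,v\in V(G)$,
\[
d_H(u,v)\geq d_G(u,v)\ \text{ always},\qquad\text{and}\qquad \bbE[d_H(u,v)]\leq(1+\eps)\,d_G(u,v).
\]
\end{restatable}

The case $h=5$ contains the main theorem of~\cite{Le26} in full. The general case gives the minor-free theorem of that paper, with $h^5$ in place of an unspecified function of $h$. Consequently, the approximation schemes of~\cite[Section 6]{Le26} can be run in time $n^{O(h^5/\eps)}$. We have not tried to optimize the power of $h$.

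\subsection{Key Technical Ideas}\label{subsec:ideas}

Like all the embeddings above, ours is recursive. A step splits the graph by a random balanced cut and reroutes the cut edges through a set $S$ of $O(k)$ \emph{portals}. If a step stretches every edge by $1+O(1/k)$ in expectation, then $k=\Theta(\log n/\eps)$ gives the theorem. In this overview, $h$ is a constant.

\paragraph{Previous balanced cuts.} By minimax, it is enough to find one cut that is cheap for a given probability measure on the graph. Le assigns to each vertex the smallest ball around it of measure at least about $1/k^2$. He hits all these balls with $O(k^2)$ vertices, and separates the graph by $O(k)$ shortest paths leading to the hitting set. The paths are then thickened into connected clusters, which the recursion contracts.

\paragraph{Cuts without clusters.} Our first observation is that the recursion does not need clusters. Take \emph{any} bipartition of the vertices and \emph{any} portal set $S$. Contracting either side along a shortest-path forest rooted at $S$ gives a minor on the other side and $S$. Together, the two minors route a cut edge $uv$ with detour at most $2d_G(u,S)$. So it suffices to have a portal close to $u$, and the path to that portal may cross the cut freely.

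\paragraph{Our balanced cuts.} With this freedom, we can build the cut as Alon, Seymour, and Thomas~\cite{AST90} build a separator. We shrink a set $C$ while keeping it surrounded by the branch sets of a clique minor. From each branch set, we run $O(k)$ steps of a breadth-first search that absorbs whole balls. Some three consecutive layers have measure $O(1/k)$. They have room for only $O(k)$ disjoint balls, so a greedy packing supplies the portals for cutting there. If one of these cuts leaves enough of $C$, we advance its branch set to it. Otherwise all the searches reach a common vertex, and $O(k)$ shortest paths inside balls form a new branch set. There are always fewer than $h$ branch sets, so $O(k)$ portals suffice at all times.

The result is a cut whose \emph{collar}, a neighborhood that narrows toward the portals, has measure $O(1/k)$. We apply minimax to collars, which are just vertex sets, and only afterwards choose a random cut inside the collar. Thus minimax reduces to doubling vertex weights, and we never need to treat edges as continuous segments.

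\paragraph{What we take from earlier work.} The recursion on stochastic balanced cuts comes from~\cite{CLPP23,CCCLPP25}. Four ideas come from~\cite{Le26}, which credits its cut construction to GPT-6 Astra: using minimax, using balls of measure $1/k^2$, fitting a tapered neighborhood of a shortest path inside one such ball, and cutting at a random threshold of a normalized distance. The branch-set process is from~\cite{AST90}; see~\cite{PRS94,Lin26} for related processes. The greedy packing is the density-net construction of~\cite{CDG06}. Weight doubling is classical~\cite{Welzl88,Clarkson95}, and reweighting was used for embeddings in~\cite{CCGGP98,FL21}. Balancing vertices and boundary vertices in turn is standard; see, e.g.,~\cite{KMS13}. We prove everything that we use.

\section{Preliminaries}

For a graph $G=(V,E,\ell)$ with edge lengths $\ell$, we write $d_G$ for its shortest-path metric and put $d_G(x,S)=\min_{z\in S}d_G(x,z)$. For $X\subseteq V$, the set $N(X)$ consists of the vertices outside $X$ that have a neighbor in $X$, and $N[X]=X\cup N(X)$. The graph is \emph{$K_h$-minor-free} if it does not have $h$ disjoint connected vertex sets that are pairwise joined by edges. Contracting edges preserves this property. In a union of graphs, we keep the shortest of any parallel edges.

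We assume that graphs are connected and that lengths are positive. This loses nothing. Components can be embedded separately. A connected set of zero-length edges can be contracted to one of its vertices, and its other vertices attached to that vertex in $H$ as leaves at distance zero.

\paragraph{Tree decomposition.} A tree decomposition of $G$ is a tree whose nodes carry subsets of $V$, called \emph{bags}. Each edge must lie in a bag, and the bags containing any one vertex must form a nonempty subtree. The \emph{width} is the largest bag size minus one.

\section{The Embedding Algorithm}

This section derives \Cref{thm:main} from a lemma on random cuts, which we prove in \Cref{sec:cuts}.

\begin{definition}[Balanced Cut]
A \emph{cut} of $G$ is a pair $(A,S)$ of subsets of $V$ with $S\neq\varnothing$. The vertices of $S$ are its \emph{portals}, and its \emph{sides} are $X_1=A\cup S$ and $X_2=(V\setminus A)\cup S$. For $W\subseteq V$, the cut is \emph{$W$-balanced} if
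\[
|W\cap (X_j\setminus S)|\leq\Big(1-\frac1{4h}\Big)|W|\qquad\text{for } j=1,2.
\]
An edge $e$ \emph{is cut} if neither side contains both of its ends. It then has exactly one end $u\in A\setminus S$, and its \emph{detour} is $\Delta(e)=2d_G(u,S)$. All other edges have $\Delta(e)=0$.
\end{definition}

\begin{restatable}[Stochastic Balanced Cuts]{lemma}{cutlemma}\label{lm:cuts}
Let $G=(V,E,\ell)$ be $K_h$-minor-free with $|V|\geq2$, let $W\subseteq V$ be nonempty, and let $k\geq 8h$ be an integer. In time polynomial in $k$ and the size of $G$, one can sample a $W$-balanced cut with at most $6h^3k$ portals such that
\[
\bbE[\Delta(e)]\leq\frac{48}{k}\,\ell(e)\qquad\text{for every } e\in E.
\]
\end{restatable}

We first show that every cut splits $G$ into two minors on which we can recurse.

\begin{lemma}[Splitting]\label{lm:split}
Given a cut $(A,S)$, one can construct in polynomial time connected minors $G_1,G_2$ of $G$ with vertex sets $X_1,X_2$, in which each edge $xy$ has length $d_G(x,y)$, such that
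\[
d_{G_1\cup G_2}(u,v)\leq\ell(e)+\Delta(e)\qquad\text{for every } e=uv\in E.
\]
\end{lemma}

\begin{proof}
Fix a shortest-path forest rooted at $S$, so that the forest path from each vertex $x$ to its root has length $d_G(x,S)$. Let $f_j(x)$ be the first vertex of $X_j$ on this path; it exists because $S\subseteq X_j$. To obtain $G_j$, contract every vertex outside $X_j$ into its parent, remove loops and duplicate edges, and assign the stated lengths. An edge $xy$ of $G$ thus becomes $f_j(x)f_j(y)$. In particular, an edge that is not cut survives in $G_1$ or $G_2$ and does not get longer.

Suppose $e=uv$ is cut, with $u\in X_1$ and $v\in X_2$. Let $z$ be the root of $u$, and let $u'=f_2(u)$. Contraction only shortcuts the forest path from $u$ to $z$, so $d_{G_1}(u,z)\leq d_G(u,S)$ and $d_{G_2}(u',z)\leq d_G(u',z)$. In $G_2$, the vertex $v$ is equal or adjacent to $u'$. Therefore
\[
d_{G_2}(v,z)\leq d_G(v,u')+d_G(u',z)\leq\ell(e)+d_G(u,u')+d_G(u',z)=\ell(e)+d_G(u,S).
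\]
Joining the two routes at $z$ proves the lemma.
\end{proof}

\paragraph{The algorithm.} Let $n$ be the number of vertices of the original input. All recursive calls use the parameters
\[
L=2\lceil 8h\ln n\rceil,\qquad k=\lceil 96L/\eps\rceil,\qquad s=6h^3k.
\]
A call of \Cref{alg:embed} receives a graph, a set $B$ of \emph{boundary vertices} that must lie in its root bag, and its depth $i$. The first call is $\textsc{Embed}(G,\varnothing,0)$. In every later call, $B$ contains the portals of the parent call, so the set $W$ is never empty.

\begin{algorithm}[ht]
\caption{$\textsc{Embed}(G,B,i)$}\label{alg:embed}
\begin{algorithmic}[1]
\If{$|V(G)|\leq 10hs$}
  \State \Return $G$ and the decomposition with the single bag $V(G)$ \Comment{base case}
\EndIf
\State $W\gets V(G)$ if $i$ is even, and $W\gets B$ if $i$ is odd
\State sample a $W$-balanced cut $(A,S)$ by \Cref{lm:cuts}, and form $G_1,G_2$ by \Cref{lm:split}
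\For{$j=1,2$}
  \State $(H_j,\cT_j)\gets\textsc{Embed}(G_j,\ (B\cap X_j)\cup S,\ i+1)$
\EndFor
\State \Return $H_1\cup H_2$ and the tree with root bag $B\cup S$ and subtrees $\cT_1,\cT_2$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lm:sizes}
Every call has $|B|\leq 8hs+s$ and depth at most $L$.
\end{lemma}

\begin{proof}
Suppose $|B|\leq 8hs$ at some even depth, as is true at depth $0$. One level down, the boundary has size at most $8hs+s$. That level balances its boundary, so two levels down the size is again at most $(1-\frac1{4h})(8hs+s)+s\leq 8hs$.

The number of vertices never increases along the recursion. At an even depth, a graph with $n'>10hs$ vertices is split into graphs with at most $(1-\frac1{4h})n'+s\leq(1-\frac1{8h})n'$ vertices. So a call at depth $L$ has at most $n(1-\frac1{8h})^{L/2}\leq1$ vertices and does not recurse.
\end{proof}

\mainthm*

\begin{proof}
\emph{Treewidth.} We show by induction that each call returns a graph on its own vertex set, and a tree decomposition of that graph whose root bag contains $B$. Each edge of $H_1\cup H_2$ lies in a bag of $\cT_1$ or $\cT_2$. A vertex outside $B\cup S$ occurs in only one of these two trees. A vertex of $B\cup S$ lies in the new root bag and in the root bag of each $\cT_j$ in which it occurs. In both cases its bags form a subtree. By \Cref{lm:sizes}, every bag has size at most $\max\{10hs,\ 8hs+2s\}=O(h^5\log n/\eps)$.

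\emph{Distortion.} Let $H^i$ be the union of the input graphs of all calls at depth $i$ and of all base cases at smaller depths. Then $H^0=G$ and $H^L=H$. Each edge of $H^{i+1}$ has the length of some path in $H^i$ between its ends, so distances never decrease. Now condition on all choices made at depths less than $i$. By \Cref{lm:cuts,lm:split}, the ends of an edge of $H^i$ have expected distance in $H^{i+1}$ at most $1+48/k$ times the length of that edge. Summing along a shortest path of $H^i$ and removing the conditioning, we get $\bbE[d_{H^{i+1}}(u,v)]\leq(1+48/k)\,\bbE[d_{H^i}(u,v)]$ for all $u,v$. Hence the expected distortion is at most
\[
(1+48/k)^L\leq e^{\eps/2}\leq1+\eps.
\]

\emph{Running time.} If the first call is not a base case, then $k\leq n$, so each call takes polynomial time. A vertex passed to both children of a call is a boundary vertex from then on. Hence the calls at one depth have disjoint sets of non-boundary vertices. By \Cref{lm:sizes}, every call that recurses has a non-boundary vertex, so at most $nL$ calls recurse.
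\end{proof}

\section{Stochastic Balanced Cuts}\label{sec:cuts}

It remains to prove \Cref{lm:cuts}. Fix $G$, $W$, and $k$ as in its statement. We look for a set $C$ whose border can be pushed inward, by an amount proportional to the distance from the portals, without leaving a set $U$ of small measure.

\begin{definition}[Guarding]
An \emph{entry path} of $C\subseteq V$ is a path whose first vertex is in $N(C)$ and whose other vertices, if any, are in $C$. A pair $(S,U)$ of vertex sets \emph{guards} $p\in N(C)$ if $U$ contains every entry path that starts at $p$ and has length less than $d_G(p,S)/2$. We call $U$ the \emph{collar}.
\end{definition}

A guarded vertex stays guarded when $S$ or $U$ grows. It also stays guarded when $C$ shrinks, for as long as it belongs to $N(C)$.

\begin{lemma}[Light Collar]\label{lm:collar}
Given a probability measure $\mu$ on $V$, one can find in polynomial time sets $C,S,U\subseteq V$ such that:
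\begin{enumerate}
\item[(a)] $(S,U)$ guards every vertex of $N(C)$;
\item[(b)] $1\leq|S|\leq 6h^3k$ and $\mu(U)\leq 1/k$;
\item[(c)] $|W\cap C|\leq|W|/2$ and $|W\cap(C\cup S\cup U)|\geq|W|/(2h)$.
\end{enumerate}
\end{lemma}

We prove this in \Cref{subsec:collar}. In \Cref{subsec:threshold}, we choose a random cut that charges only the edges meeting the collar. In \Cref{subsec:minimax}, we make each vertex unlikely to be in the collar.

\subsection{A Cut with a Light Collar}\label{subsec:collar}

\begin{proof}[Proof of \Cref{lm:collar}]
Put $q=hk$ and $\delta=1/(3hq^2)$. We maintain a set $C$ and a family $\cK$ of \emph{branch sets}, subject to two invariants.
\begin{enumerate}
\item[(I1)] The branch sets are disjoint connected subsets of $V\setminus C$, they are pairwise joined by edges, and they cover $N(C)$. In particular, $|\cK|\leq h-1$.
\item[(I2)] Each $K\in\cK$ has a pair $(S_K,U_K)$ that guards every vertex of $K\cap N(C)$, with $|S_K|\leq 6hq$ and $\mu(U_K)\leq1/q$.
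\end{enumerate}
We start with $C=V$ and $\cK=\varnothing$, and iterate while $|W\cap C|>|W|/2$. An iteration first discards the branch sets that have no neighbor in $C$; their vertices stay outside $C$. It then moves a nonempty part of $C$ into one branch set, old or new. The other branch sets keep their pairs, so (I2) has to be checked for this one set only.

\medskip\noindent\textbf{Balls.} Let $d_C$ be the distance in $G[C]$, for the set $C$ at the start of the iteration. For $x\in C$, let $\rho(x)\geq 0$ be the least radius for which
\[
\Ball(x)=\{y\in C: d_C(x,y)\leq\rho(x)\}
\]
has measure at least $\delta$ or is a whole component of $G[C]$. Below, a \emph{ball} means one of these sets. By minimality, $\Ball^\circ(x)=\{y\in C:d_C(x,y)<\rho(x)\}$ has measure less than $\delta$.

\medskip\noindent\textbf{Layers.} For each $K\in\cK$, put $K^0=K$, and obtain $K^{t+1}$ from $K^t$ by adding every ball that meets $N[K^t]$. These sets are connected. Since each vertex of $C$ lies in its own ball, $K^{t+1}$ contains all neighbors of $K^t$ in $C$. The $q$ sets $K^{t+1}\setminus K^{t-2}$ for $t=2,5,\dots,3q-1$ are disjoint. So we can fix one such $t=t(K)$ with
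\begin{equation}\label{eq:layer}
\mu(K^{t+1}\setminus K^{t-2})\leq1/q.
\end{equation}
Write $K^*=K^{t(K)}$. There are two cases.

\medskip\noindent\textbf{Case 1: some $K\in\cK$ has $|W\cap(C\setminus K^*)|\geq|W|/(2h)$.} We replace $K$ by $K^*$ and $C$ by $C'=C\setminus K^*$. This preserves (I1), and $C'\neq C$ because $K$ has a neighbor in $C$. We must guard $F=K^*\cap N(C')$. Let $t=t(K)$ and $U_{K^*}=K^{t+1}\setminus K^{t-2}$. We claim that every $p\in F$ lies in $C$ and satisfies
\begin{equation}\label{eq:frontier}
\Ball(p)\subseteq U_{K^*}\qquad\text{and}\qquad\mu(\Ball(p))\geq\delta.
\end{equation}
Since $p$ has a neighbor in $C\setminus K^t$, we have $p\in K^t\setminus K^{t-1}\subseteq C$. So $\Ball(p)\subseteq K^{t+1}$. Also $\Ball(p)$ misses $K^{t-2}$, as otherwise $p\in K^{t-1}$. If $\mu(\Ball(p))<\delta$, then $\Ball(p)$ is a component of $G[C]$ of measure less than $\delta$, and every ball containing $p$ equals this component. The component then lies in $K^t$, although $p$ has a neighbor in $C\setminus K^t$. This contradiction proves the claim.

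Scan the vertices of $F$ in order of nondecreasing $\rho$, and put a vertex into $S_{K^*}$ if its ball is disjoint from the balls of those chosen before. By \eqref{eq:layer} and \eqref{eq:frontier}, $|S_{K^*}|\leq1/(q\delta)=3hq$. The ball of each $p\in F$ meets the ball of a chosen vertex $z$ with $\rho(z)\leq\rho(p)$, so $d_G(p,S_{K^*})\leq2\rho(p)$. An entry path of $C'$ from $p$ lies in $G[C]$. If it is shorter than $d_G(p,S_{K^*})/2$, it therefore stays in $\Ball(p)\subseteq U_{K^*}$. This gives (I2).

\medskip\noindent\textbf{Case 2: there is no such $K$.} Each of the at most $h-1$ sets $K^*$ misses fewer than $|W|/(2h)$ vertices of $W\cap C$. Since $|W\cap C|>|W|/2$, some $v\in C$ lies in all of them.

For each $K\in\cK$, trace the layers back from $v$ to $K$. This gives a sequence of at most $3q$ balls, with two \emph{marked} vertices $y_a,y_a'$ in the $a$-th ball, such that $y_1=v$, each $y'_a$ is equal or adjacent to $y_{a+1}$, and the last $y'_a$ has a neighbor in $K$. Join the center of each of these balls to its two marked vertices by shortest paths in $G[C]$. Let $T$ consist of $v$ and the vertices of all these paths, over all $K\in\cK$. Then $T\subseteq C$ is connected and has a neighbor in every branch set. We add $T$ to $\cK$ and replace $C$ by $C'=C\setminus T$, which preserves (I1).

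Let $S_T$ consist of $v$ and the marked vertices. Let $U_T$ be the union of the sets $\Ball^\circ(x)$ over the centers $x$ that we used. There are at most $3q(h-1)$ balls in the sequences, so $|S_T|\leq6hq$ and $\mu(U_T)\leq3hq\delta=1/q$. Vertices of $S_T$ are guarded vacuously. Any $p\in T\setminus S_T$ lies on a shortest path from a center $x$ to a marked vertex $y\in\Ball(x)$, so
\[
d_C(x,p)+d_G(p,S_T)\leq d_C(x,p)+d_C(p,y)\leq\rho(x).
\]
Thus every path in $G[C]$ that starts at $p$ and is shorter than $d_G(p,S_T)$ stays in $\Ball^\circ(x)\subseteq U_T$. This gives (I2). Applied to the one-vertex path, it also gives
\begin{equation}\label{eq:tree}
T\subseteq S_T\cup U_T.
\end{equation}

\medskip\noindent\textbf{The output.} The set $C$ shrinks in every iteration, so after at most $|V|$ iterations we have $|W\cap C|\leq|W|/2$. Let $S$ be the union of the sets $S_K$ for $K\in\cK$, together with one arbitrary vertex, and let $U$ be the union of the sets $U_K$. The invariants give (a). They also give (b), since $|S|\leq 6hq(h-1)+1\leq6h^3k$ and $\mu(U)\leq h/q=1/k$. For the second part of (c), consider the last iteration. If it was in Case 1, then $|W\cap C|\geq|W|/(2h)$. If it was in Case 2, then by \eqref{eq:tree}, $C\cup S\cup U$ contains the previous set $C$, which held more than half of $W$.
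\end{proof}

\subsection{Cutting Inside the Collar}\label{subsec:threshold}

\begin{lemma}\label{lm:threshold}
Suppose that $S\neq\varnothing$ and that $(S,U)$ guards every vertex of $N(C)$. In polynomial time, one can sample a set $A$ with $V\setminus C\subseteq A\subseteq(V\setminus C)\cup U$ such that the cut $(A,S)$ satisfies
\[
\bbE[\Delta(e)]\leq6\,\ell(e)\cdot|\{u,v\}\cap U|\qquad\text{for every } e=uv\in E.
\]
\end{lemma}

\begin{proof}
For $x\in V$, let $g(x)$ be the minimum of $\ell(Q)/d_G(p,S)$ over all entry paths $Q$ from a vertex $p\notin S$ to $x$. Put $g(x)=\infty$ if there is no such path. These values are found by shortest-path computations. By guarding, $g(x)<1/2$ implies $x\in U$. Choose $\tau\in(0,1/2)$ uniformly at random and set
\[
A=(V\setminus C)\cup\{x:g(x)\leq\tau\}.
\]

Consider the event that $e=uv$ is cut with $u\in A\setminus S$. It implies that $v\in C$ and $g(v)>\tau$. It also implies $g(u)\leq\tau$: this is clear if $u\in C$, and otherwise $u\in N(C)\setminus S$ and $g(u)=0$. So the event is impossible unless $v\in C$ and $g(u)<1/2$, and in that case $u\in U$.

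In that case, let $p$ be the first vertex of an entry path attaining $g(u)$, and put $r=d_G(p,S)$. Extending this path by $e$ (or stopping at $v$, if the path visits it) shows that $g(v)\leq g(u)+\ell(e)/r$. So the event has probability at most $2\ell(e)/r$. When it occurs, the detour is $2d_G(u,S)\leq2(g(u)r+r)\leq3r$. It therefore contributes at most $6\ell(e)$ to the expectation. The same argument applies with $u$ and $v$ exchanged.
\end{proof}

\subsection{Algorithmic Minimax by Doubling}\label{subsec:minimax}

\cutlemma*

\begin{proof}
Give every vertex $x$ the weight $w(x)=1$, and run $R=k\lceil\log_2|V|\rceil$ rounds. In each round, apply \Cref{lm:collar} to the measure
\[
\mu(X)=\frac{w(X)}{2w(V)}+\frac{|W\cap X|}{2|W|},
\]
record the triple $(C,S,U)$, and double the weight of every vertex of $U$. At the end, choose a round uniformly at random, apply \Cref{lm:threshold} to its triple, and output $(A,S)$.

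\emph{Detour.} Since $\mu(U)\leq1/k$, each round multiplies $w(V)$ by at most $1+2/k$. A vertex that lies in the collar in $a$ rounds has final weight $2^a$, so
\[
2^a\leq|V|\,(1+2/k)^R\leq2^{R/k}e^{2R/k}\leq2^{4R/k}.
\]
Hence each vertex lies in the chosen collar with probability at most $4/k$. By \Cref{lm:threshold}, $\bbE[\Delta(e)]\leq6\ell(e)\cdot 2\cdot 4/k=48\ell(e)/k$.

\emph{Balance.} We use part (c) of \Cref{lm:collar}. The set $V\setminus A$ lies in $C$, so it contains at most half of $W$. Each vertex of $A\setminus S$ lies either outside $C\cup S\cup U$ or in $U$. Moreover, $\mu(U)\leq1/k$ gives $|W\cap U|\leq2|W|/k\leq|W|/(4h)$. Therefore
\[
|W\cap(A\setminus S)|\leq\Big(1-\frac1{2h}\Big)|W|+\frac{|W|}{4h}=\Big(1-\frac1{4h}\Big)|W|.
\]
So the cut is $W$-balanced, and by part (b) it has at most $6h^3k$ portals.
\end{proof}

\end{document}
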